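\documentclass[11pt]{extarticle}

\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage{amsmath, amssymb, amsthm, indentfirst, microtype}
\usepackage[english]{babel}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\ff}{\mathcal F}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\vol}{vol}

\title{Unions of intersecting families and a quantitative\\ Lov\'asz--Kneser theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H os conjectured that $s$ intersecting families in ${[n]\choose k}$ leave the fewest vertices of the Kneser graph $KG_{n,k}$ uncovered when they are stars. This is known to fail when $s$ is close to the chromatic number. We show that if one counts edges instead of vertices, then stars are essentially optimal for all values of the parameters: deleting $s\le n-2k$ independent sets from $KG_{n,k}$ leaves at least $ck^{-3/2}e(KG_{n-s,k})$ edges, where $c>0$ is an absolute constant. In the biased setting our result is exact. For every $p\le\frac12$, both members of a $p$-random pair of disjoint sets are uncovered with probability at least $(1-2p)^s$. Each of these statements contains the Lov\'asz--Kneser theorem.
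\end{abstract}

\section{Introduction}

Put $[n]=\{1,\dots,n\}$, and write $2^{[n]}$ and ${[n]\choose k}$ for the collections of all its subsets and of its $k$-element subsets. A family $\ff\subset 2^{[n]}$ is \emph{intersecting} if $A\cap B\neq\emptyset$ for all, not necessarily distinct, $A,B\in\ff$. The simplest example is a \emph{star}, which consists of all sets that contain a given element. By the Erd\H os--Ko--Rado theorem \cite{EKR}, stars are the largest intersecting families in ${[n]\choose k}$ for $n\ge 2k$.

Erd\H os \cite{ERD} asked how many $k$-sets can be covered by $s$ intersecting families. He conjectured that for $n\ge 2k+s-1$ one cannot do better than $s$ stars, which leave ${n-s\choose k}$ sets uncovered. Frankl and F\"uredi \cite{FF} confirmed this for $s=2$ and $n>2.62k$, Ellis and Lifshitz \cite{EL} for fixed $s$ and $n\ge 2k+C(s)k^{2/3}$, and Inozemtsev and Kupavskii \cite{IK} for large $n$ with $n-s>(2+\epsilon)k^2$.

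The problem is closely tied to colorings. The \emph{Kneser graph} $KG_{n,k}$ has vertex set ${[n]\choose k}$, with two sets adjacent if they are disjoint, so that its independent sets are the intersecting families. Lov\'asz \cite{L} proved that $\chi(KG_{n,k})=n-2k+2$. The conjecture of Erd\H os would be a sharp quantitative form of this theorem: whichever $s$ color classes are deleted from $KG_{n,k}$, what remains is at least as large as $KG_{n-s,k}$.

However, the conjecture is false precisely in the range relevant for the chromatic number (see \cite{FF,IK,KK,NW}). For example, let $n\ge 3k$ and $s=n-2k$. Take $k$ disjoint triples, for each triple the family of sets meeting it at least twice, and a star at each of the other elements. Only $3^k$ sets are uncovered, against ${2k\choose k}$ for the stars. This example is due to Kiselev and Kupavskii \cite{KK}. Naserasr and Wang \cite{NW} recently solved the problem for $n=2k+1$ and gave further evidence that the extremal families depend on the parameters in a complicated way.

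In this paper, we show that the picture is much simpler if the remaining graph is measured by its number of edges. In the example above the $3^k$ uncovered sets span $6^k/2$ edges, while the stars leave only ${2k\choose k}/2$. It turns out that stars cannot be beaten substantially for any $n,k,s$.

We start with the biased setting, where we obtain the exact answer. For $0\le p\le\frac12$, a \emph{$p$-random disjoint pair} $(A,B)$ is formed by placing each element of $[n]$, independently, in $A$ with probability $p$, in $B$ with probability $p$, and in neither with probability $1-2p$.

\begin{theorem}\label{biased}
Let $\ff_1,\dots,\ff_s\subset 2^{[n]}$ be intersecting families, let $0\le p\le \frac12$, and let $(A,B)$ be a $p$-random disjoint pair. Then
$$\Pr\big[\text{neither $A$ nor $B$ contains a member of }\ff_1\cup\dots\cup\ff_s\big]\ge (1-2p)^s .$$
\end{theorem}

Equality holds for $s$ distinct stars. For comparison, Kleitman \cite{Kl} proved that $s$ intersecting families miss at least $2^{n-s}$ sets, and the same correlation argument shows that the single set $A$ is uncovered with probability at least $(1-p)^s$ (see \cite{EL}). For $p=\frac13$, Theorem~\ref{biased} says that the missed sets form at least $3^{n-s}$ ordered disjoint pairs. The correlation argument does not apply here, since the conditions on $A$ and on $B$ are monotone in opposite directions.

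Theorem~\ref{biased} may be read as a lower bound for chromatic numbers. For a family $\mathcal H\subset 2^{[n]}$ of non-empty sets, let $KG(\mathcal H)$ be its disjointness graph. Let $P_p(\mathcal H)$ be the probability that neither set of a $p$-random disjoint pair contains a member of $\mathcal H$.

\begin{corollary}\label{chrom}
For every $\mathcal H$ and every $0<p<\frac12$ we have $\chi(KG(\mathcal H))\ge \dfrac{\log P_p(\mathcal H)}{\log (1-2p)}$.
\end{corollary}

As $p\to\frac12$, the right-hand side tends to the $2$-colorability defect of $\mathcal H$. Thus Dol'nikov's theorem \cite{D}, and with it the theorem of Lov\'asz, is the limiting case of Corollary~\ref{chrom}.

Our second result deals with the uniform setting. Note that $e(KG_{m,k})=\frac12{m\choose k}{m-k\choose k}$.

\begin{theorem}\label{uniform}
There is an absolute constant $c>0$ such that the following holds for all positive integers $n,k,s$ with $m:=n-s\ge 2k$. After any $s$ independent sets are deleted from $KG_{n,k}$, at least
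$$c\,k^{-3/2}\cdot e(KG_{m,k})$$
edges remain. Moreover, the factor $ck^{-3/2}$ may be replaced by $\frac{\sqrt k\,(m-2k)}{24m^2}$ if $m>2k$, and by $1$ if $m=2k$.
\end{theorem}

Stars leave exactly $e(KG_{m,k})\ge\frac12{2k\choose k}$ edges. So Theorem~\ref{uniform} determines the minimum, which is at least exponential in $k$, up to a factor $O(k^{3/2})$ for every number of colors. It also gives a bound in the problem of Erd\H os that is valid whenever $n-s\ge 2k$.

\begin{corollary}
If $m=n-s\ge 2k$, then $s$ intersecting families in ${[n]\choose k}$ leave at least $\big(ck^{-3/2}{m\choose k}{m-k\choose k}\big)^{1/2}$ sets uncovered.
\end{corollary}

Let us point out what is not proved here. We do not determine the minimum number of uncovered vertices, and we do not expect the last bound to be tight. We also believe that the factor in Theorem~\ref{uniform} can always be replaced by $1$, but we cannot show this. Besides the case $m=2k$, it is true for $s=1$ by the Erd\H os--Ko--Rado theorem and for $m\ge Ck^2$ by \cite{IK}.

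The proofs use the method that Gromov \cite{G} introduced for his waist theorem, a partition of the space into almost flat convex pieces (see also \cite{M}). Klartag \cite{K} adapted this method to convex bodies and their homothetic copies, and Akopyan and Karasev \cite{AK} considered odd maps. The lemmas in Section~\ref{prelim} are a variant of these ideas. We prove them in full, since we need equations that depend on the whole piece. The new steps are the passage from the cube to pairs of disjoint sets and the argument that fixes the sizes of both sets.

\section{Proofs}

\subsection{Preliminaries}\label{prelim}

Put $Q=[-1,1]^n$, and let $\vol$ be the Lebesgue measure normalized by $\vol(Q)=1$. We write $|X|$ for the usual Lebesgue measure of a set $X$ in the affine subspace under consideration. A \emph{body} is a compact convex subset of $Q$ with non-empty interior. Bodies form a metric space $\mathcal K$ with the Hausdorff distance.

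Throughout this subsection, we fix an integer $1\le r<n$ and a real $\eta>0$. We call $z\in Q$ a \emph{center} of a body $P$ if for every $\lambda\in(0,1]$ and every compact $S\subset P$
\begin{equation}\label{center}
\vol\Big(P\cap\big(\lambda S+(1-\lambda)(z+\eta Q)\big)\Big)\ge \lambda^{r+\eta}\vol(S).
\end{equation}
That is, contracting towards $z$, with a small error allowed, reduces the volume as if the dimension were about $r$. We call a body \emph{flat} if it lies in the open Euclidean $\frac\eta2$-neighborhood of an $r$-dimensional affine subspace. Flat bodies form an open subset of $\mathcal K$.

\begin{lemma}\label{select}
One can assign to each flat body $P$ a center $z(P)$ so that $z(P)$ depends continuously on $P$ and $z(-P)=-z(P)$.
\end{lemma}

\begin{proof}
We first check that the centers of $P$ form a convex set. Let $z_1,z_2$ be centers and $z=\alpha z_1+(1-\alpha)z_2$ with $\alpha\in[0,1]$. Given $\lambda$, put $\lambda_2=1-(1-\lambda)(1-\alpha)$ and $\lambda_1=\lambda/\lambda_2$, so that $\lambda_2(1-\lambda_1)=(1-\lambda)\alpha$. Put $S_0=S$ and
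$$S_i=P\cap\big(\lambda_iS_{i-1}+(1-\lambda_i)(z_i+\eta Q)\big),\qquad i=1,2.$$
Then $S_2\subset\lambda S+(1-\lambda)(z+\eta Q)$ and $\vol(S_2)\ge(\lambda_1\lambda_2)^{r+\eta}\vol(S)$. Hence $z$ is a center.

Next, we show that all bodies close to a given flat body $P_0$ have a common center. Let $\pi$ be the orthogonal projection onto the affine subspace from the definition of flatness. The \emph{fibers} of a set are its intersections with the $(n-r)$-dimensional subspaces $\pi^{-1}(u)$. Let $M(P)$ be the supremum of the measures of the fibers of $P$. Choose an interior point $z_0$ of $P_0$ whose fiber has measure greater than $e^{-\eta}M(P_0)$. To find it, take a point of an almost largest fiber and move it slightly towards an interior point. For any $\gamma>0$, all bodies $P$ close enough to $P_0$ satisfy
$$(1-\gamma)(P_0-z_0)\subset P-z_0\subset(1+\gamma)(P_0-z_0).$$
So for $P$ in some neighborhood of $P_0$, the fiber $F$ of $P$ through $z_0$ has $|F|\ge e^{-\eta}M(P)$, and $P$ is flat with respect to the same subspace. The latter implies that $F\subset z_0+\eta Q$.

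Let $S\subset P$ be compact, and let $S_u$ be its fiber over $u$. The set $\lambda S+(1-\lambda)F$ is contained both in $P$ and in $\lambda S+(1-\lambda)(z_0+\eta Q)$. Its fiber over $\lambda u+(1-\lambda)\pi(z_0)$ is $\lambda S_u+(1-\lambda)F$. By the Brunn--Minkowski inequality,
$$|\lambda S_u+(1-\lambda)F|\ge |S_u|^\lambda|F|^{1-\lambda}\ge e^{-\eta(1-\lambda)}|S_u|\ge\lambda^\eta|S_u|.$$
Integration over the $r$-dimensional base contributes the factor $\lambda^r$, and we get \eqref{center} for $z_0$.

Since the set of centers is convex, a partition of unity glues these local choices into a continuous choice of centers $z'(P)$. The point $-z'(-P)$ is also a center of $P$, and we put $z(P)=\frac12\big(z'(P)-z'(-P)\big)$.
\end{proof}

\begin{lemma}\label{partition}
Let $\Phi\colon\mathcal K\times Q\to\R^r$ be a continuous map with $\Phi(-P,-z)=-\Phi(P,z)$. Then $Q$ is a union of finitely many bodies $P$ with disjoint interiors, each of which has a center $z_P$ with $\Phi(P,z_P)=0$.
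\end{lemma}

\begin{proof}
For a body $P$ and a unit vector $v$, cut $P$ into two halves of equal volume by a hyperplane orthogonal to $v$. Let $P^v$ be the half towards which $v$ points. It depends continuously on $(P,v)$, and $(-P)^{-v}=-(P^v)$.

Let $L$ be an $(r+1)$-dimensional coordinate subspace, $\pi$ the orthogonal projection onto $L$, and $v\in L$. We claim that
\begin{equation}\label{shrink}
|\pi(P^v)|\le(1-2^{-n-1})\,|\pi(P)|.
\end{equation}
Indeed, let $M$ be the supremum of the measures of the fibers of $P$ with respect to $\pi$. As $P$ contains $\frac12(P+F)$ for each of its fibers $F$, we have $|P|\ge 2^{-n}M|\pi(P)|$. On the other hand, $\frac12|P|=|P^{-v}|\le M|\pi(P^{-v})|$. The sets $\pi(P^v)$ and $\pi(P^{-v})$ have disjoint interiors, and \eqref{shrink} follows.

Take a sequence $L_0,\dots,L_h$ in which every $(r+1)$-dimensional coordinate subspace occurs sufficiently many times. Consider the binary tree of words $w$ of length at most $h$ in the alphabet $\{+,-\}$. Let $X$ be the space of all assignments of unit vectors $v_w\in L_{\ell(w)}$, where $\ell(w)$ is the length of $w$, such that $v_{w+}=-v_{w-}$ for all $w$ with $\ell(w)<h$. It is a product of $2^h$ spheres of dimension $r$. A point of $X$ defines the bodies
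$$P_\emptyset=Q^{v_\emptyset},\qquad P_{w\pm}=(P_w)^{v_{w\pm}}.$$
The bodies $P_w$ and $-P_w$, where $w$ runs over the $2^h$ leaves, cover $Q$ and have disjoint interiors.

All these bodies are flat. Indeed, by \eqref{shrink}, their projections onto all $(r+1)$-dimensional coordinate subspaces have measure as small as we wish. In a body that is not flat, we can choose $r+2$ points so that each is at distance at least $\eta/2$ from the affine hull of the previous ones. They span a simplex of measure at least $(\eta/2)^{r+1}/(r+1)!$. By the Cauchy--Binet formula, one of its coordinate projections retains at least a $2^{-n/2}$ fraction of this measure.

Using Lemma~\ref{select}, we may thus define a continuous map
$$\Psi\colon X\to(\R^r)^{2^h},\qquad \Psi=\big(\Phi(P_w,z(P_w))\big)_{\ell(w)=h}.$$
It remains to show that $\Psi$ has a zero. Let $G$ be the direct product of $\mathbb Z_2$ and the automorphism group of the rooted tree, so that $G$ has $2^{2^h}$ elements. The automorphisms permute the vectors $v_w$ and the $2^h$ factors of the target space. The generator of $\mathbb Z_2$ negates all $v_w$ and acts on the target as $-1$. Then $\Psi$ is $G$-equivariant. The action on $X$ is free: an element with a non-trivial $\mathbb Z_2$-component negates $v_\emptyset$, and a non-trivial automorphism exchanges some two siblings, which carry opposite vectors. Hence equivariant maps are sections of a vector bundle of rank $r2^h$ over the closed manifold $X/G$ of the same dimension.

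Choose linear surjections $T_i\colon L_i\to\R^r$, and consider the equivariant map whose component at a leaf $w$ is $\sum_{w'}T_{\ell(w')}v_{w'}$, the sum being over all prefixes $w'$ of $w$. Its components are obtained by an invertible linear transformation from the $2^h$ vectors $T_0v_\emptyset$ and $T_{\ell(w)+1}v_{w+}$, $\ell(w)<h$. So it vanishes exactly when each $v_w$ is one of the two unit vectors in the kernel of $T_{\ell(w)}$. These $2^{2^h}$ zeros are non-degenerate and form a single orbit. Therefore, the mod $2$ Euler number of the bundle is $1$, and every continuous section has a zero.
\end{proof}

Given a partition from Lemma~\ref{partition}, put $z(q)=z_P$ for $q\in P$. We ignore the boundaries of the pieces, which have measure zero. We apply \eqref{center} to compact subsets of each piece and sum over the pieces. This gives the following corollary.

\begin{corollary}\label{expand}
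Let $\lambda\in(0,1]$, and let $S,Y\subset Q$ be measurable. Suppose that $Y$ contains every $y\in Q$ such that
\begin{equation}\label{near}
\|y-\lambda q-(1-\lambda)z(q)\|_\infty\le\eta
\end{equation}
for some $q\in S$. Then $\vol(Y)\ge\lambda^{r+\eta}\vol(S)$.
\end{corollary}

We shall use that \eqref{near} implies, for each $j\in[n]$,
\begin{equation}\label{signs}
y_j>\lambda+\eta\ \Rightarrow\ z_j(q)>0,\qquad y_j<-\lambda-\eta\ \Rightarrow\ z_j(q)<0.
\end{equation}

Finally, we encode intersecting families $\ff_1,\dots,\ff_s$ by odd functions. Call a set \emph{free} if it contains no member of $\ff_1\cup\dots\cup\ff_s$. Write $x_+=\max(x,0)$ and, for $z\in\R^n$, put
$$f_i(z)=\sum_{F\in\ff_i}\prod_{j\in F}(z_j)_+-\sum_{F\in\ff_i}\prod_{j\in F}(-z_j)_+ .$$
Since $\ff_i$ is intersecting, at most one of the two sums is non-zero. Therefore,
\begin{equation}\label{free}
f_1(z)=\dots=f_s(z)=0\quad\Longrightarrow\quad\{j:z_j>0\}\text{ and }\{j:z_j<0\}\text{ are free.}
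\end{equation}

\subsection{Proof of Theorem~\ref{biased}}

Put $\varepsilon=1-2p$. We may assume that $\varepsilon>0$ and $s\ge1$. The empty set is free and $\Pr[A=B=\emptyset]=\varepsilon^n$, so we may also assume that $s<n$. For $y\in Q$ put
$$A(y)=\{j:y_j>\varepsilon\},\qquad B(y)=\{j:y_j<-\varepsilon\}.$$
If $y$ is uniformly distributed in $Q$, then $(A(y),B(y))$ is a $p$-random disjoint pair. Let $Y$ be the set of $y\in Q$ for which both sets are free.

Take $0<\eta<\varepsilon$ and apply Lemma~\ref{partition} with $r=s$ and $\Phi(P,z)=(f_1(z),\dots,f_s(z))$. Put $\lambda=\varepsilon-\eta$. If $y\in Q$ satisfies \eqref{near} for some $q$, then by \eqref{signs} the vector $z(q)$ is positive on $A(y)$ and negative on $B(y)$. By \eqref{free}, we have $y\in Y$. Corollary~\ref{expand} with $S=Q$ gives
$$\vol(Y)\ge(\varepsilon-\eta)^{s+\eta}.$$
Letting $\eta\to0$ completes the proof.\qed

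\subsection{Proof of Theorem~\ref{uniform}}

We need the following isoperimetric inequality, which goes back to Lov\'asz and Simonovits \cite{LS}. Dyer and Frieze proved it for an arbitrary norm and with a better constant.

\begin{theorem}[Dyer--Frieze \cite{DF}]\label{iso}
Let $P$ be a convex body of diameter at most $D$ in some norm, and let $S_1,S_2\subset P$ be measurable sets at distance at least $\delta$ in this norm. Then
$$\vol\big(P\setminus(S_1\cup S_2)\big)\ge\frac\delta D\min\{\vol(S_1),\vol(S_2)\}.$$
\end{theorem}

Let $\ff_1,\dots,\ff_s\subset{[n]\choose k}$ be the deleted independent sets, so that the remaining vertices are the free $k$-sets. Let $E$ be the number of ordered pairs of disjoint free $k$-sets. We have to compare $E$ with
$$E^*=2e(KG_{m,k})=\frac{m!}{k!\,k!\,(m-2k)!}.$$

\medskip
\textbf{The case $m=2k$.} Here it is enough to average the classical moment curve argument (cf.\ \cite{B,S}). The vectors $z\in\R^n$ with $\sum_jz_jj^i=0$ for $i=0,\dots,2k-2$ form a space of dimension $s+1$. By the Borsuk--Ulam theorem, it contains a non-zero $z$ with $f_1(z)=\dots=f_s(z)=0$. This vector has at least $2k-1$ sign changes, since otherwise some polynomial of degree at most $2k-2$ would have the sign of $z_j$ at every $j$ with $z_j\ne0$. By \eqref{free}, there are two disjoint free $k$-sets whose elements alternate. The same holds for every ordering of $[n]$. In a random ordering, two given disjoint $k$-sets alternate with probability $2/{2k\choose k}$. Hence at least $\frac12{2k\choose k}=e(KG_{2k,k})$ edges remain.

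\medskip
\textbf{The case $m>2k$.} The plan is to follow each point $q\in Q$ as it is contracted towards $z(q)$. The sets of large positive and large negative coordinates grow in the process. One more equation will ensure that for many $q$ they reach size $k$ at almost the same moment.

Let $t(x)$ be the $k$-th largest coordinate of $x\in\R^n$. This function is $1$-Lipschitz in the $\ell_\infty$-norm. Fix $0<\delta\le\frac12$ and put
$$R=\frac{30\cdot 6^n}{\delta},\qquad \eta=\frac{\delta}{2(R+2)}.$$
For $q,z\in Q$ and $\rho\ge0$, define
$$a(\rho)=\big(t(q+\rho z)-1-\delta\big)_+,\qquad b(\rho)=\big(t(-q-\rho z)-1-\delta\big)_+ .$$
Both functions vanish at $\rho=0$ and are $1$-Lipschitz in $\rho$ and in $q$. They are also non-decreasing in $\rho$, because a coordinate of $q+\rho z$ can exceed $1$ only if the same coordinate of $z$ is positive. Put
$$g(q,z)=\max_{0\le\rho\le R}\big(\min\{a(\rho),\delta\}-b(\rho)\big)-\max_{0\le\rho\le R}\big(\min\{b(\rho),\delta\}-a(\rho)\big).$$
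The function $g$ is continuous and $g(-q,-z)=-g(q,z)$. Both maxima lie in $[0,\delta]$, so $|g|\le\delta$. Apply Lemma~\ref{partition} with $r=s+1<n$ and
$$\Phi(P,z)=\Big(f_1(z),\dots,f_s(z),\int_Pg(q,z)\,dq\Big).$$
From now on, $a$, $b$ and $g$ are computed with $z=z(q)$. We shall use Corollary~\ref{expand} with $\lambda=1/(1+\rho)$, where $0\le\rho\le R+1$. For such $\lambda$ we have $2\eta\le\delta\lambda$, and \eqref{near} becomes
\begin{equation}\label{near2}
\|y-\lambda(q+\rho z(q))\|_\infty\le\eta.
\end{equation}

First, we show that for many points neither of $a,b$ runs ahead of the other. Fix a piece $P$. Let $S_1$ be the set of $q\in P$ such that $a(\rho)\ge\delta$ and $b(\rho)=0$ for some $\rho\le R$. Define $S_2$ in the same way with $a$ and $b$ exchanged. Call the points of $W=P\setminus(S_1\cup S_2)$ \emph{balanced}.

The $\ell_\infty$-distance between $S_1$ and $S_2$ is at least $\delta$. Indeed, let $q_1\in S_1$ and $q_2\in S_2$, with the corresponding values $\rho_1$ and $\rho_2$. By symmetry, we may assume that $\rho_1\le\rho_2$. Then $a(\rho_2)\ge\delta$ for $q_1$, while $a(\rho_2)=0$ for $q_2$.

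By the monotonicity of $a$ and $b$, we have $g=\delta$ on $S_1$ and $g=-\delta$ on $S_2$. As $\int_Pg=0$, the volumes of $S_1$ and $S_2$ differ by at most $\vol(W)$. So each of them is at least $\frac12\vol(P)-\vol(W)$. The $\ell_\infty$-diameter of $P$ is at most $2$, and Theorem~\ref{iso} gives
$$\vol(W)\ge\frac\delta2\Big(\frac12\vol(P)-\vol(W)\Big).$$
Hence $\vol(W)\ge\frac\delta5\vol(P)$, and the set of all balanced points in $Q$ has volume at least $\delta/5$.

Second, we discard the \emph{slow} points, those with $a(R)<\delta$ and $b(R)<\delta$. Let $q$ be slow, and let $y$ satisfy \eqref{near2} with $\rho=R$ and $\lambda=1/(1+R)$. Then $t(y),t(-y)\le3\lambda$, so that at least $n-2k+2$ coordinates of $y$ lie in $[-3\lambda,3\lambda]$. The set of such $y\in Q$ has volume at most $6^n\lambda^{n-2k+2}$. By Corollary~\ref{expand}, the volume of the set of slow points is at most
$$6^n\lambda^{m-2k+1-\eta}\le 6^n\lambda\le\frac\delta{30}.$$

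Let $q$ be balanced and not slow, and let $\rho_0\le R$ be the first moment when $\max\{a,b\}=\delta$. Since $q$ is balanced, $a(\rho_0)$ and $b(\rho_0)$ are both positive. Thus, for all $\rho\in[\rho_0,\rho_0+\delta]$, the point $q$ belongs to
$$U_\rho=\{q\in Q:\ 0<a(\rho)\le2\delta,\ \ 0<b(\rho)\le2\delta\}.$$
The set of such points has volume at least $\frac\delta5-\frac\delta{30}=\frac\delta6$. By Fubini's theorem,
\begin{equation}\label{lower}
\int_0^{R+1}\vol(U_\rho)\,d\rho\ge\frac{\delta^2}6 .
\end{equation}

Third, we bound $\vol(U_\rho)$ from above in terms of $E$. Let $q\in U_\rho$, and let $y\in Q$ satisfy \eqref{near2}. Since $2\eta\le\delta\lambda$, we have
$$\lambda+\eta<t(y)\le(1+4\delta)\lambda,\qquad \lambda+\eta<t(-y)\le(1+4\delta)\lambda.$$
Let $A$ and $B$ be the sets of positions of the $k$ largest and the $k$ smallest coordinates of $y$. By \eqref{signs} and \eqref{free}, they are disjoint free $k$-sets. So there are at most $E$ choices for $(A,B)$, and then $k^2$ choices for the positions of the $k$-th largest and the $k$-th smallest coordinate. Each of these two coordinates lies in a fixed interval of length $4\delta\lambda$. Each of the other $2k-2$ coordinates in $A\cup B$ lies in a fixed interval of length $1-\lambda$. The remaining $n-2k$ coordinates are at most $(1+4\delta)\lambda$ in absolute value. Corollary~\ref{expand} gives
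\begin{align*}
\vol(U_\rho)&\le\lambda^{-s-1-\eta}\cdot Ek^2\,(2\delta\lambda)^2\Big(\frac{1-\lambda}2\Big)^{2k-2}\big((1+4\delta)\lambda\big)^{n-2k}\\
&\le(1+4\delta)^n\,\frac{16Ek^2\delta^2}{4^k}\,\lambda^{m-2k+1-\eta}(1-\lambda)^{2k-2}.
\end{align*}

We substitute this into \eqref{lower}, use that $d\rho=-d\lambda/\lambda^2$, and cancel $\delta^2$. We then let $\delta\to0$, so that $\eta\to0$ as well. Since $m-2k\ge1$, the integrals converge, and we get
$$\frac16\le\frac{16Ek^2}{4^k}\int_0^1\lambda^{m-2k-1}(1-\lambda)^{2k-2}\,d\lambda=\frac{16Ek^2}{4^k}\cdot\frac{(m-2k-1)!\,(2k-2)!}{(m-2)!}.$$
Using ${2k-2\choose k-1}\le4^{k-1}/\sqrt k$, we conclude that
\begin{equation}\label{ratio}
\frac E{E^*}\ge\frac{4^{k-1}}{{2k-2\choose k-1}}\cdot\frac{m-2k}{24m(m-1)}\ge\frac{\sqrt k\,(m-2k)}{24m^2}.
\end{equation}

\medskip
\textbf{A factor that depends only on $k$.} By \cite[Theorem~2]{IK}, there is $n_0$ such that, for $n\ge n_0$ and $n>3k^2+s$, any $s$ intersecting families in ${[n]\choose k}$ leave at least ${n-s\choose k}$ sets uncovered. Suppose that $m\ge Ck^2$, where $C$ is a large absolute constant. Then there are at least ${m\choose k}$ free $k$-sets $A$. The same result on the ground set $[n]\setminus A$ shows that each of them is disjoint from at least ${m-k\choose k}$ free $k$-sets. Thus $E\ge E^*$.

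For $2k+1\le m\le Ck^2$ we use \eqref{ratio}. The function $(m-2k)/m^2$ increases up to $m=4k$ and then decreases, so its minimum on this interval is attained at an endpoint and is of order $k^{-2}$. Hence $E\ge ck^{-3/2}E^*$ for an absolute constant $c>0$.\qed

\end{document}
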